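\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newcounter{remctr}
\newenvironment{rem}{\par\medskip\noindent\refstepcounter{remctr}%
{\bf Remark \arabic{remctr}\ }}{\par\medskip}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1.} }%
{\hfill\rule{2mm}{2mm}\par\medskip}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\CT}{CT}\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{im}

\begin{document}
\begin{center}\LARGE\bf
Product formulas for Macdonald polynomials in $n$ variables
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 0.5cm
\begin{center}\bf Abstract\end{center}
The separating operator of Kuznetsov and Sklyanin sends a Macdonald polynomial
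in two variables to the product of two of its values. We find the kernel of the
corresponding operator in $n$ variables, with both arguments running over the
whole spectral lattice. It is a convergent sum of characteristic numbers of
smooth projective varieties. Put $t=q^g$. When $g$ and
$g\log(y_{\max}/y_{\min})$ are below a constant depending only on $n$, where $y$
is one of the two arguments, every term of the sum is non-negative. This gives
positive product formulas for Macdonald and Jack polynomials of any rank. For
$g\le 2/n^3$ we obtain the non-negativity of all Jack structure constants and a
positive product formula for the Bessel functions of type $A_{n-1}$ with
arbitrary arguments. We also prove that at $q=0$ the kernel on the torus is
non-negative for all $n$ and all $0<t<1$.

\section{Introduction}
A {\it product formula} for a family of functions $\phi_\lambda$ is an identity
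\begin{equation}
 \phi_\lambda(x)\,\phi_\lambda(y)=\int\phi_\lambda(z)\,dm_{x,y}(z)
\label{product}
\end{equation}
in which the measure does not depend on $\lambda$. To know such a formula is to
know the kernel of the linear operator
\begin{equation}
 M:\ \phi_\lambda(z)\ \rightarrow\ \phi_\lambda(x)\,\phi_\lambda(y)\,.
\label{M}
\end{equation}
One wants the kernel to be explicit. One also wants it to be non-negative, since
the generalised translations $f\mapsto(Mf)(\cdot,y)$ are then Markov operators.

The model is Gegenbauer's formula, whose $q$-analogue is due to Rahman and Verma
\cite{RV}. Kuznetsov and Sklyanin \cite[Theorem 1]{KS} recognised the latter as a
separation of variables. Their operator $M_\xi$, built from the Askey--Wilson
weight, is the operator (\ref{M}) for Macdonald polynomials in $n=2$ variables.

For $n>2$ the work on separation of variables concerns factors which depend on a
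single variable. The case $n=3$ was treated in \cite{KS2}. The $Q$-operator for
Jack polynomials \cite{KMS} gives (\ref{product}) for $y=(y_1,1,\ldots,1)$, and
$Q$-operators for the Ruijsenaars model are studied in \cite{RR}. For two general
arguments, group theory provides a positive measure in the Jack case when the
coupling constant $g$ equals $\frac12$, $1$ or $2$. Positivity for all $g>0$ has
been conjectured, see \cite{Ro} for Bessel functions and \cite{GM}.

By duality, the question is tied to Stanley's conjectures \cite{St} on the
structure constants of Jack polynomials. Yip \cite{Y} expressed the Macdonald
structure constants as signed sums over alcove walks, and at $q=0$ there is a
positive rule \cite{Sch}. Closed formulas have recently been given for two
rectangles \cite{Rect} and announced for all coefficients of multiplicity one
\cite{Saf}. The note \cite{Saf} also reports a Lean proof of the multiplicity one
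case by Mickler \cite{Mic}. The title of \cite{Mic} refers to Stanley's
conjectures and their Macdonald version in general. We have not been able to
examine it, so its overlap with our inequalities for structure constants is not
known to us.

Here we study the operator (\ref{M}) for arbitrary $n$ and prove the following.
\begin{enumerate}
\item For $0<q<1$ and $t=q^g$ with non-integer $g>0$, the kernel of $M$ on the
spectral lattice is an explicit, geometrically convergent sum of integrals over
smooth projective varieties (Theorem \ref{th1}).
\item There is $\eps_n>0$, independent of $q$, such that the kernel is
non-negative whenever $g\le\eps_n$ and $g\log(y_{\max}/y_{\min})\le\eps_n$. The
lattice point $x$ is arbitrary (Theorem \ref{th2}).
\item In the limit $q\uparrow1$ this gives a positive formula (\ref{product}) for
Jack polynomials. For $g\le2/n^3$ the Jack structure constants are non-negative,
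and the Bessel functions have a positive product formula with no restriction on
the arguments (Theorem \ref{th3}).
\item At $q=0$ the kernel of $M$ on the torus is non-negative for every $0<t<1$
(Theorem \ref{th4}).
\end{enumerate}

Several known ideas enter the proof of Theorem \ref{th1}. We start from the
integral representation of \cite{AOS} and read it on the triple flag quiver used
in \cite{DW}. The residue calculus is of the kind developed in \cite{SV}, and the
passage from toric to non-abelian quotients follows Martin \cite{Mar}. The
resulting series is a relative of the sums over quasimaps in \cite{BFS,Ok}. What
makes it useful here is that, at weak coupling, each term is close to a positive
multiple of an Euler characteristic.

In Section 2 we reduce the kernel to a constant term, and Section 3 introduces the
varieties. The main results are stated and proved in Section 4. Section 5 treats
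the limit $q\uparrow1$, and Section 6 says what we have not proved. The torus needs
a different method and is the subject of the Appendix.

\section{Macdonald polynomials and the operator $M$}
Our reference for this Section is \cite{Mac}, Chapter VI. Let $n\ge2$, $0<q<1$,
$t=q^g$, $g>0$, and put
$$
 \psi(u)=\frac{(tu;q)_\infty}{(u;q)_\infty}\,,\qquad
 \langle f\rangle_n=\frac1{n!}\,\CT\ f(x)\prod_{i\ne j}\psi(x_i/x_j)^{-1},
$$
where $\CT$ is the constant term. The monic Macdonald polynomials $P_\lambda$ are
labelled by integer vectors $\lambda_1\ge\cdots\ge\lambda_n$ and form a basis of
symmetric Laurent polynomials. With $\lambda^*=(-\lambda_n,\ldots,-\lambda_1)$ one
has $\langle P_\lambda P_{\kappa^*}\rangle_n=h_\lambda\delta_{\lambda\kappa}$ and
$h_\lambda>0$.

Let $\rho_i=\frac{n+1}2-i$. The points $x_\mu=q^\mu t^\rho$ form the {\it spectral
lattice}. The numbers $P_\lambda(t^\rho)$ are positive, and the polynomials
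$\phi_\lambda=P_\lambda/P_\lambda(t^\rho)$ satisfy
$\phi_\lambda(x_\mu)=\phi_\mu(x_\lambda)$. Define $K$ by the finite expansion
\begin{equation}
 \phi_\mu\,\phi_\nu=\sum_\kappa K(\mu,\nu|\kappa)\,\phi_\kappa\,.
\label{lin}
\end{equation}
Here $|\kappa|=|\mu|+|\nu|$, which we assume from now on, and
\begin{equation}
 \mu_n+\nu_n\le\kappa_n\le\kappa_1\le\mu_1+\nu_1 .
\label{support}
\end{equation}
Evaluating (\ref{lin}) at $x_\lambda$ shows that $K$ is the kernel of (\ref{M}):
\begin{equation}
 (Mf)(x_\mu,x_\nu)=\sum_\kappa K(\mu,\nu|\kappa)\,f(x_\kappa)\,,\qquad
 \sum_\kappa K(\mu,\nu|\kappa)=1\,.
\label{kernel}
\end{equation}
The lattice is Zariski dense, so (\ref{kernel}) determines $M$.

\begin{rem}
For $n=2$ put $x=t^{1/2}\xi\,(1,y_1/t)$ and $y=(1,y_2/t)$. Then $M$ becomes the
operator $M_\xi$ of \cite{KS}, normalisation included. For general $n$, apply $M$
repeatedly to produce $n$ factors, and in each factor freeze all coordinates but
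the first at their values in $t^\rho$. This separates $P_\lambda$ into $n$
polynomials of one variable.
\end{rem}

Consider the quiver with a central vertex $o$ and three arms
$$
 (i,1)\rightarrow(i,2)\rightarrow\cdots\rightarrow(i,n-1)\rightarrow o\,,
 \qquad i=1,2,3.
$$
Attach $n_v$ {\it letters} to each vertex $v$, where $n_{(i,j)}=j$ and $n_o=n$. Let
$I$ be the set of all letters and $N=|I|$. We write $b\to a$, and speak of an
arrow, if the quiver has an arrow from the vertex of $b$ to that of $a$. We write
$a\sim b$ for distinct letters at the same vertex. Put $m_{ab}=1$ if $b\to a$,
$m_{ab}=-1$ if $a\sim b$, and $m_{ab}=0$ otherwise.

A {\it weight} is a vector in $\R^I$ which is constant on each vertex and has sum
zero. The triple $(\lambda^1,\lambda^2,\lambda^3)=(\mu,\nu,\kappa^*)$ defines the
weight
$$
 \theta_{(i,j)}=\lambda^i_j-\lambda^i_{j+1}\,,\qquad
 \theta_o=\lambda^1_n+\lambda^2_n+\lambda^3_n\,.
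$$
Put
\begin{equation}
 \Psi(W)=W^\theta\prod_{a\ne b}\psi(W_a/W_b)^{m_{ab}},\qquad
 Z=\frac{\CT\,\Psi}{\prod_vn_v!}\,.
\label{Z}
\end{equation}
The constant term is taken on a torus on which $|W_a|$ depends only on the vertex
and decreases along the arrows.

\begin{prop}\label{p1}
We have $K(\mu,\nu|\kappa)=C_{\mu\nu}^\kappa Z$, with the positive factor
$$
 C_{\mu\nu}^\kappa=\frac{P_\kappa(t^\rho)}
 {P_\mu(t^\rho)P_\nu(t^\rho)\,h_\kappa A_\mu A_\nu A_\kappa}\,,\qquad
 A_\lambda=\prod_{i<j}
 \frac{(t,\,q^{\lambda_i-\lambda_j+1}t^{j-i-1};q)_\infty}
      {(q,\,q^{\lambda_i-\lambda_j}t^{j-i};q)_\infty}\,.
$$
\end{prop}
\begin{pf}
Let $\lambda$ be a partition with at most $j$ parts. The Cauchy identity and the
norm formula give, as in \cite{AOS},
$$
 \Bigl\langle P_\lambda(x)\prod_{i,l}\psi(x'_l/x_i)\Bigr\rangle_j
 =P_\lambda(x')\prod_{i=1}^j
 \frac{(t,\,q^{\lambda_i+1}t^{j-i};q)_\infty}{(q,\,q^{\lambda_i}t^{j-i+1};q)_\infty}\,.
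$$
Apply this along the $i$th arm, at the $j$th step to the partition
$(\lambda^i_1-\lambda^i_{j+1},\ldots,\lambda^i_j-\lambda^i_{j+1})$. Since
$A_{\kappa^*}=A_\kappa$, the result is
$Z=A_\mu A_\nu A_\kappa\langle P_\mu P_\nu P_{\kappa^*}\rangle_n$.
\end{pf}

\section{Varieties $\F_d$ and their properties}
Let $\mathbf e_a$ be the basis of $\R^I$ and
$\alpha_{ab}=\mathbf e_a-\mathbf e_b$. For a vector $s$ and a set $B\subset I$ we
write $s_{ab}=s_a-s_b$, $\ s(B)=\sum_{a\in B}s_a$ and $\|s\|=\max s_a-\min s_a$.
Put $r^+=\max(r,0)$, and introduce the weight
$$
 \delta=-\tfrac12\sum_{b\to a}\alpha_{ab}\,.
$$

\begin{prop}\label{p2}
Let $B$ be a proper non-empty subset of $I$. Let $\mathsf a(B)$ be the number of
arrows between $B$ and its complement, in either direction. Let $\mathsf l(B)$ be
the number of pairs $a\sim b$ with $a\in B$, $b\notin B$. Then
$\mathsf a(B)\ge2\,\mathsf l(B)+1$. Consequently, for $s\in\R^I$,
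\begin{equation}
 \sum_{a\ne b}m_{ab}\,s_{ab}^+\ \ge\ -\delta\cdot s+\tfrac12\|s\|\,.
\label{cut}
\end{equation}
\end{prop}
\begin{pf}
Suppose $B$ contains $\sigma_vn_v$ letters at $v$. The sum of the $n_u$ over the
neighbours of $v$ is $2n_v$ on the arms and $3n-3$ at $o$. Hence
$$
 \mathsf a(B)-2\,\mathsf l(B)=\sum_{u\to v}n_un_v(\sigma_u-\sigma_v)^2
 +n(n-3)\,\sigma_o(1-\sigma_o)\,.
$$
If $n=2$ and $\sigma_o=\frac12$, this equals $1$. In all other cases the last term
is non-negative. The sum is positive, because $\sigma_{(1,1)}\in\{0,1\}$ and so
$\sigma$ is not constant. For (\ref{cut}) use $2r^+=r+|r|$, and note that
$\sum m_{ab}|s_{ab}|$ is the integral over $r\in\R$ of
$(\mathsf a-2\,\mathsf l)(\{a:s_a>r\})$.
\end{pf}

A weight $\vt$ is {\it generic} if $\vt(B)\ne0$ for all proper non-empty $B$. Such
weights are dense, since some $n_v$ equal $1$. Fix one. The varieties and classes
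below depend only on the signs of the numbers $\vt(B)$.

The space $\C^I$ is graded by the vertices, and $G=\prod_vGL(n_v)$ acts on it. A
{\it representation} is a matrix $X=(X_{ab})$ with $X_{ab}=0$ unless $b\to a$. It is
{\it stable} if $\vt(V):=\sum_v\vt_v\dim V_v<0$ for every proper non-zero graded
invariant subspace $V$. Let $\mathsf m(X)$ be the block-diagonal part of
$XX^*-X^*X$. We use the following results of King \cite{Ki}. The group $G/\C^*$
acts freely on the stable representations, with smooth projective quotient. A
representation is stable if and only if its orbit meets the set
$\mathsf m=-\mathrm{diag}\,\vt$, and the intersection is then one orbit of
$U=\prod_vU(n_v)$.

A vector $d\in\R^I$ defines the filtration of $\C^I$ by the spans of
$\{\mathbf e_a:d_a\ge r\}$. Let $G_d\subset G$ be its stabiliser, and let $R_d$ be
the linear space of representations preserving it. Put
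$$
 \F_d=R_d^{\,\rm stable}/G_d\,.
$$
This variety parametrises stable representations with a filtration by
subrepresentations of the given dimensions. It may be empty. For fixed $n$ only
finitely many varieties occur, whatever $d$ and $\vt$ are. Let $w_a$, $a\in I$, be
the Chern roots of the graded pieces of the tautological bundles. Only their
differences will be used.

\begin{prop}\label{p3}
A non-empty $\F_d$ is smooth, connected and projective. The Chern character of its
tangent bundle is
\begin{equation}
 \mathrm{ch}\,T\F_d=\sum_{a\ne b,\ d_a\ge d_b}m_{ab}\,\e^{w_{ab}}-(N-1)\,.
\label{tangent}
\end{equation}
Its rational cohomology is generated by Chern classes. In particular, all of it is
of Hodge type $(j,j)$, and the Euler characteristic $\chi(\F_d)$ is at least $1$.
\end{prop}
\begin{pf}
The variety $\F_d$ is closed in a flag bundle over the projective variety $\F_0$.
It is the base of a principal $G_d/\C^*$-bundle whose total space is open in $R_d$.
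This gives smoothness, connectedness and (\ref{tangent}).

Further, $\F_d$ is the quotient by $G/\C^*$ of the vector bundle
$G\times_{G_d}R_d$, linearised by $\vt$ plus a small ample class from $G/G_d$.
There are no strictly semistable points. The moment map is proper, as the quiver has
no oriented cycles. By Kirwan's surjectivity theorem \cite{Kir}, the cohomology of
$\F_d$ is a quotient of the equivariant cohomology of this bundle. The latter is the
ring of characteristic classes of $G_d/\C^*$.
\end{pf}

We also need some toric varieties. Let $E\subset I\times I$ be a directed graph
without oriented cycles, and put
$$
 Y_E=\Bigl\{\mathsf Z\in\C^E:\
 \sum_{(a,b)\in E}|\mathsf Z_{ab}|^2\alpha_{ab}=-\vt\Bigr\}\Big/\,U(1)^I .
$$
This is a smooth projective toric variety, or empty. We denote the class of the
divisor $\mathsf Z_{ab}=0$ again by $w_{ab}$. Call a spanning tree $T$ {\it
admissible} if $-\vt$ is a positive combination of the $\alpha_{ab}$,
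$(a,b)\in T$. The fixed points of $Y_E$ correspond to the admissible trees in $E$.
For a function $f_\zeta(w)$ of the $w_{ab}$ and of $\zeta\in\C^E$, holomorphic near
zero, the localisation formula gives
\begin{equation}
 \int_{Y_E}f_0(w)=\lim_{\zeta\to0}\ \sum_{T\subset E\ \rm admissible}
 \frac{f_\zeta(w^T)}{\prod_{(a,b)\in E\setminus T}(w^T_{ab}+\zeta_{ab})}\,.
\label{loc}
\end{equation}
Here $w^T$ solves $w_{ab}+\zeta_{ab}=0$ for $(a,b)\in T$.

Given $d,c\in\Z^I$, define two sets of pairs $(a,b)$, all with $d_a\ge d_b$:
\begin{equation}
\begin{aligned}
 E&:\quad (b\to a\ \mbox{and}\ c_{ab}=0)\quad\mbox{or}\quad
          (a\sim b\ \mbox{and}\ c_{ab}=1),\\
 E'&:\quad (a\sim b\ \mbox{and}\ c_{ab}=0)\quad\mbox{or}\quad
           (b\to a\ \mbox{and}\ c_{ab}=1).
\end{aligned}
\label{EE}
\end{equation}
The graph $E$ has no oriented cycles. Let $S_d$ be the stabiliser of $d$ in
$\prod_vS_{n_v}$.

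\begin{prop}\label{p4}
Let $f$ be a power series in the $w_{ab}$. The integral
$\int_{Y_E}f\prod_{E'}w_{ab}$ vanishes if $c$ is not constant. If $c$ is constant
and $f$ is $S_d$-invariant, it equals $|S_d|\int_{\F_d}f$.
\end{prop}
\begin{pf}
Order the letters at each vertex so that $a\succ b$ implies $d_a\ge d_b$. Obtain
$E''$ from $E'$ by deleting the pairs $a\sim b$ with $a\prec b$. Write a point of
$\C^E$ as $X+\Phi$, where $X$ is a representation and $\Phi$ is block-diagonal. Both
preserve the filtration $d$. The matrix $X$ preserves the grading $c$, and $\Phi$
raises it by one. The matrix entries
$$
 \bigl(\mathsf m(X)+[\Phi,\Phi^*]\bigr)_{ab}\quad(a\sim b),\qquad
 [\Phi,X]_{ab}\quad(b\to a),\qquad (a,b)\in E'',
$$
form a smooth section of a bundle on $Y_E$ with Euler class $\prod_{E''}w_{ab}$.

At a zero of this section we have $[\Phi,X]=0$ and
$\mathsf m(X)+[\Phi,\Phi^*]=-\mathrm{diag}\,\vt$. Indeed, the remaining
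off-diagonal entries vanish because of the filtration, the grading or Hermitian
symmetry. Let $V$ be a proper non-zero graded subspace invariant under $X$ and
$\Phi$. Taking the trace against the orthogonal projector onto $V$ gives
$\vt(V)\le0$, hence $\vt(V)<0$. If the nilpotent matrix $\Phi$ were non-zero, its
kernel and image would be two such subspaces, with values of $\vt$ adding up to zero.
So $\Phi=0$. The level sets of $c$ now span invariant subspaces, and for the same
reason $c$ is constant. For non-constant $c$ the section therefore has no zeros,
which proves the first claim.

Let $c$ be constant, so that $\C^E=R_d$. Let $\mathsf B\subset G_d$ be the Borel
subgroup with entries $a\succeq b$. Since $G=U\mathsf B$, King's theorem identifies
the zero set with $R_d^{\,\rm stable}/\mathsf B$. Take $X$ in the zero set, and an
element of $\mathrm{Lie}\,\mathsf B$ with real diagonal. It is determined by its
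Hermitian part $H$. The derivative $\dot{\mathsf m}$ of $\mathsf m$ along it is the
same as along $H$, because $\mathsf m(X)$ is central. Moreover
$$
 \mathrm{tr}\,(H\dot{\mathsf m})=2\,\|[H,X]\|^2>0
$$
unless $H$ is scalar. So $H\mapsto\dot{\mathsf m}$ is positive definite modulo
scalars. It follows that the section is transversal, and that it induces the complex
orientation on its zero set.

The zero set is a bundle over $\F_d$ with fibre $G_d/\mathsf B$. The factors
$w_{ab}$ with $(a,b)\in E'\setminus E''$ make up the Euler class of its vertical
tangent bundle. The integral of this class over a fibre is $|S_d|$.
\end{pf}

\section{Kernel of the operator $M$}
Let $g\notin\Z$. For $r\in\Z$ put
$$
 \psi_r(w)=\begin{cases} w\,\psi(q^{-r}\e^{-w})\,,&r\ge0,\\
                         \psi(q^{-r}\e^{-w})\,,&r<0.\end{cases}
$$
These functions are holomorphic and non-zero at $w=0$. Choose the generic weight
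$\vt$ so that
\begin{equation}
 \vt(B)\cdot(\theta+g'\delta)(B)\ge0\qquad
 \mbox{for all }B\subset I\mbox{ and all }g'\in[g,g_1],
\label{adj}
\end{equation}
for some $g_1>g$. A small generic perturbation of $\theta+g_1\delta$ has this
property when $g_1$ is close to $g$. We may move $\vt$ as near to $\theta+g\delta$
as we wish without changing the signs of the $\vt(B)$.

Our main results are the next two theorems.

\begin{theo}\label{th1}
Let $n\ge2$, $0<q<1$ and $t=q^g$, where $g>0$ is not an integer. The kernel
(\ref{kernel}) of the operator
$M:\phi_\lambda(z)\to\phi_\lambda(x)\phi_\lambda(y)$ is
\begin{equation}
 K(\mu,\nu|\kappa)=C_{\mu\nu}^\kappa\sum_d\ q^{-\theta\cdot d}
 \int_{\F_d}\e^{-\theta\cdot w}\prod_{a\ne b}\psi_{d_{ab}}(w_{ab})^{m_{ab}} .
\label{main}
\end{equation}
Here $d$ runs over $\Z^I$ modulo constant vectors and permutations within each
vertex. The term labelled by $d$ is $O(t^{\|d\|/2})$.
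\end{theo}

The kernel is continuous in $t$, so integer $g$ are obtained as limits.

\begin{theo}\label{th2}
For every $n$ there is $\eps_n>0$ with the following property. Let $0<q<1$ and
$0<g\le\eps_n$. Let $y=x_\nu$ satisfy $g\log(y_{\max}/y_{\min})\le\eps_n$. Then, for
all $\mu$ and $\kappa$, every term of (\ref{main}) with non-empty $\F_d$ is positive.
Hence the product formula
$$
 \phi_\lambda(x_\mu)\,\phi_\lambda(x_\nu)
 =\sum_\kappa K(\mu,\nu|\kappa)\,\phi_\lambda(x_\kappa)
$$
holds for all $\lambda$ with a probability measure on the right.
\end{theo}

The proofs rest on three Propositions. For the first, let $g$ be irrational and
consider the points $W_a=q^{-d_a}t^{-c_a}$. Here $d,c\in\Z^I$ are taken modulo
constant vectors, and $\|c\|<N$. The factors of $\Psi$ which have a pole at such a
point are those labelled by the set $E$ in (\ref{EE}). The factors which have a zero
there are those labelled by $E'$. For a function $F$ with at most these simple poles
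put
$$
 \Res_{d,c}F=\int_{Y_E}F(q^{-d}t^{-c}\e^{-w})\prod_{(a,b)\in E}w_{ab}\,.
$$

\begin{prop}\label{p5}
For irrational $g$ we have $\CT\,\Psi=\sum_{d,c}\Res_{d,c}\Psi$, and the series
converges absolutely.
\end{prop}

\begin{prop}\label{p6}
Let $\tau=-\log t\le1$ and $g\le\frac13$. Then $\psi_r(0)>0$ for all $r$. For
$|w|\le\frac12$,
$$
 \frac{\psi_r(\tau w)}{\psi_r(0)}=\bigl(1+O(\tau+g^2)\bigr)\times
 \begin{cases}1+w\,,&r\ge0,\\ 1\,,&r<0,\end{cases}
$$
with an absolute implied constant.
\end{prop}

\begin{prop}\label{p7}
Suppose that $g\,|\delta(B)|<1$ for all $B$. Then the class $\theta\cdot w$ in
$H^2(\F_d,\R)$ is $O(\nu_1-\nu_n)$, with an implied constant depending only on $n$.
\end{prop}

\begin{pf}[Proof of Theorem \ref{th1}]
Let $g$ be irrational. The function integrated in $\Res_{d,c}\Psi$ is
$f\prod_{E'}w_{ab}$ with $f$ holomorphic. By Proposition \ref{p4}, only constant $c$
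contribute. For constant $c$, the function $f$ is the integrand of (\ref{main})
multiplied by $q^{-\theta\cdot d}$. The factors $|S_d|/\prod_vn_v!$ turn the sum over
$d$ into a sum over orbits. Propositions \ref{p1} and \ref{p5} now give (\ref{main}).

For small $w$ we have $|\psi_r(w)|\asymp t^{r^+}$, locally uniformly in $g\notin\Z$.
By (\ref{cut}), the term labelled by $d$ is at most a constant times
\begin{equation}
 q^{-\theta\cdot d}\;t^{\sum m_{ab}d_{ab}^+}\ \le\
 q^{-(\theta+g\delta)\cdot d}\;t^{\|d\|/2}.
\label{bound}
\end{equation}
If $\F_d$ is non-empty, then $\vt(B)<0$ for every proper non-empty set
$B=\{a:d_a\ge r\}$. So $(\theta+g\delta)\cdot d\le0$ by (\ref{adj}). This proves the
bound in the Theorem, and the bound is uniform on a small interval to the right of
$g$. Rational $g$ therefore follow by continuity.
\end{pf}

\begin{pf}[Proof of Theorem \ref{th2}]
If $\nu_1=\nu_n$, then $\phi_\nu$ is a power of $x_1\cdots x_n$ and the measure is a
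point mass. In that case the class $\theta\cdot w$ vanishes by Proposition \ref{p7},
and we return to the individual terms at the end of the proof. Let $\nu_1>\nu_n$. The
hypothesis gives $\tau\le\tau(\nu_1-\nu_n)\le\eps_n$.

Replacing $w$ by $\tau w$ multiplies an integral over $\F_d$ by a power of $\tau$.
So each term of (\ref{main}) is a positive multiple of
\begin{equation}
 \int_{\F_d}\e^{-\tau\,\theta\cdot w}\prod_{a\ne b}
 \Bigl(\frac{\psi_{d_{ab}}(\tau w_{ab})}{\psi_{d_{ab}}(0)}\Bigr)^{m_{ab}} .
\label{scaled}
\end{equation}
There are finitely many varieties $\F_d$. By Propositions \ref{p6} and \ref{p7} and
Cauchy's estimates, (\ref{scaled}) equals
$$
 \int_{\F_d}\ \prod_{a\ne b,\ d_a\ge d_b}(1+w_{ab})^{m_{ab}}+O(\eps_n)\,,
$$
with a constant depending only on $n$. By (\ref{tangent}) the product is the total
Chern class of $\F_d$. Its integral is $\chi(\F_d)\ge1$, so (\ref{scaled}) is positive
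once $\eps_n$ is small.

Finally let $\nu_1=\nu_n$, when $\tau$ need not be small. The proof of Proposition
\ref{p6} shows that, for any $\tau$, the ratio $\psi_r(\tau w)/\psi_r(0)$ is
$1+O(g^2)$ times the factor with $j=0$ displayed there. Rescale $w$ by $1-t\le\tau$
instead of $\tau$. That factor then has Taylor coefficients bounded uniformly in $t$.
By the Hirzebruch--Riemann--Roch formula, the rescaled integral is
$\sum_jb_{2j}(\F_d)\,t^j+O(g^2)$, where $b_{2j}$ are the Betti numbers. This is again
positive.
\end{pf}

It remains to prove the three Propositions.
\medskip

\begin{pf}[Proof of Proposition \ref{p5}]
Let $k$ be the integer part of $g$, and put $t_0=tq^{-k}\in(q,1)$. The $q$-binomial
theorem gives the partial fraction expansions
\begin{equation}
 \psi(u)=\frac1{(u;q)_k}\sum_{j\ge0}\frac{\beta_j}{1-q^{k+j}u}\,,\qquad
 \frac1{\psi(u)}=(u;q)_k\Bigl(1+\sum_{j\ge0}\frac{\gamma_j\,tq^ju}{1-tq^ju}\Bigr),
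\label{pf}
\end{equation}
where
$$
 \beta_j=\frac{(t_0;q)_\infty(q/t_0;q)_j}{(q;q)_\infty(q;q)_j}\,t_0^{\,j}\,,\qquad
 \gamma_j=\frac{(1/t_0;q)_\infty(qt_0;q)_j}{(q;q)_\infty(q;q)_j}\,t_0^{-j}\,.
$$
Insert (\ref{pf}) into $\Psi$ and expand the numerators $(u;q)_k$ in monomials. We
obtain a series, uniformly convergent on the contour, of multiples of the functions
$$
 R=W^{\theta+\xi}\prod_{i\in D}
 \frac{(z_iW^{\alpha_i})^{o_i}}{1-z_iW^{\alpha_i}}\,,\qquad
 \xi=\sum_{a\sim b}k_{ab}\,\alpha_{ab}\,,\quad 0\le k_{ab}\le k\,.
$$
Here $D$ is a directed multigraph on $I$, and $\alpha_i=\alpha_{ab}$ for an edge $i$
over $(a,b)$. It contains $k+1$ copies of each arrow, with $o_i=0$ and distinct
$z_i\in\{1,q,q^2,\ldots\}$. It also contains some pairs $a\sim b$, with $o_i=1$ and
$z_i\in\{t,tq,tq^2,\ldots\}$.

We first prove the Proposition for one function $R$. Its constant term is the sum of
$z^\ell$ over the integer vectors $\ell$ with $\ell_i\ge o_i$ and
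$\sum\ell_i\alpha_i=-\theta-\xi$. We claim that there are $\eta_i\in(0,1)$ with
\begin{equation}
 \sum_{i\in D}(\eta_i-o_i)\,\alpha_i=\theta+\xi-\vt\,.
\label{eta}
\end{equation}
Indeed, $|\xi(B)|\le k\,\mathsf l(B)\le\frac k2\,\mathsf a(B)$ by Proposition
\ref{p2}. By the max-flow min-cut theorem, $\xi=\sum_{b\to a}f_{ab}\alpha_{ab}$ with
$|f_{ab}|\le k/2$. Take $\eta_i=(g/2+f_{ab})/(k+1)\in(0,1)$ on the arrows and
$\eta_i=1$ on the other edges. This solves (\ref{eta}) with $\theta+g\delta$ in place
of $\vt$. The arrows connect $I$, and $\vt$ may be taken close to $\theta+g\delta$. A
small change of the $\eta_i$ now proves the claim, and we may take $\vt$ and $\eta$
rational.

Thus $\CT R$ is a sum over the integer points of the polyhedron
$$
 \Bigl\{\ell\in\R^D:\ \sum\ell_i\alpha_i=-\theta-\xi,\quad
 \ell_i\ge o_i-\eta_i\Bigr\}.
$$
By (\ref{eta}) it is a translate of $\{\ell\ge0:\sum\ell_i\alpha_i=-\vt\}$. So it is
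simple, and its vertices correspond to the admissible trees $T\subset D$. Brion's
theorem \cite{Ba} states that the generating function of the integer points of a
rational polyhedron without lines is the sum of those of its vertex cones. The integer
points of the cone at $T$ are freely parametrised by the $\ell_i\ge o_i$ with
$i\notin T$. Replace each $z_i$ by $z_i\e^{-\zeta_{ab}}$, with $\zeta$ small and
generic. Then
$$
 \CT R=\sum_T\ \Bigl[\,R\,\prod_{i\in T}(1-z_iW^{\alpha_i})\Bigr]
 _{z_iW^{\alpha_i}=1,\ i\in T}\,.
$$
As $\zeta\to0$, the point of evaluation tends to one of the points $q^{-d}t^{-c}$, and
$T$ lies in the corresponding set $E$. Group the trees according to this point. Apply
(\ref{loc}) to $f_\zeta=R\prod_E(w_{ab}+\zeta_{ab})$. A tree of $E$ containing an edge
along which $R$ has no pole contributes zero. We obtain
$\CT R=\sum_{d,c}\Res_{d,c}R$.

It remains to sum over the functions $R$. Put $u=q^{-r}t^{-l}\e^{-w}$ in (\ref{pf}),
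with $r,l\in\Z$, $|l|<N$ and $w$ small. Multiply by $w$ if one of the terms has a pole
at $w=0$. The other denominators stay away from zero, since $g$ is irrational. Split
the sums at $j=r$ and use $q<t_0<1$. The sums of the absolute values of the terms are
then seen to be $O(t^{r^+})$ and $O(t^{-r^+})$, respectively.

There are finitely many $c$ and $E$. So, by Cauchy's estimates, the absolute values of
the residues at $(d,c)$ of all terms of the series add up to at most a constant times
(\ref{bound}). If $Y_E$ is non-empty, then $E$ contains an admissible tree. The
coefficients of a weight with respect to a tree are its values on certain subsets $B$.
By (\ref{adj}), $-(\theta+g\delta)$ is therefore a non-negative combination of vectors
$\alpha_{ab}$ with $d_a\ge d_b$. Hence (\ref{bound}) is at most $t^{\|d\|/2}$. The
double series converges absolutely, and the two summations can be interchanged.
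\end{pf}

\begin{pf}[Proof of Proposition \ref{p6}]
We have
$$
 \psi(q^{-r}t^w)=\prod_{j\ge-r}\frac{1-q^jt^{1+w}}{1-q^jt^w}\,.
$$
At $w=0$ each factor with $j\ne0$ is positive, because $g<1$. The factor with $j=0$
occurs exactly when $r\ge0$. It contributes $1-t$ to $\psi_r(0)$, and
$$
 \frac{\tau w\,(1-t^{1+w})}{(1-t)(1-t^w)}=(1+w)\bigl(1+O(\tau)\bigr)
$$
to the ratio. For the other factors put $\hbar=-\log q=\tau/g$ and
$L(\zeta)=\log(1-\e^{-\zeta})$. Then
\begin{equation}
 |L''(\zeta)|=|2\sinh(\zeta/2)|^{-2}\le(\mathrm{Re}\,\zeta)^{-2}.
\label{L}
\end{equation}
The logarithm of the $j$th factor is $L(j\hbar+\tau+\tau w)-L(j\hbar+\tau w)$. The
arguments have $|\mathrm{Re}\,\zeta|\ge|j|\hbar/2$. So this logarithm differs from its
value at $w=0$ by at most $4\tau^2|w|/(j\hbar)^2\le2g^2/j^2$. Now sum over $j\ne0$.
\end{pf}

\begin{pf}[Proof of Proposition \ref{p7}]
Let $\mathcal C$ be the cone of weights $\theta'$ which are non-negative on the arms
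and satisfy $\theta'(B)\,\vt(B)\ge0$ for all $B$. It is one of finitely many pointed
rational cones. The numbers $\theta(B)$ are integers, so (\ref{adj}) and the hypothesis
give $\theta\in\mathcal C$. Write $\theta$ as a non-negative combination of the
primitive integer vectors $\theta'$ on the rays of $\mathcal C$. The values of $\theta$
at the vertices of the second arm add up to $\nu_1-\nu_n$. So a vector $\theta'$ which
is non-zero on that arm has coefficient at most $\nu_1-\nu_n$.

It suffices to show that $\theta'\cdot w=0$ when $\theta'$ vanishes on the second arm.
Every stable representation is $\theta'$-semistable. By \cite{Ki}, for some $r>0$ the
semi-invariants of weight $r\theta'$ have no common zero on the stable locus. They are
sections of a line bundle with Chern class $-r\,\theta'\cdot w$. The space of these
semi-invariants is the space of $GL(n)$-invariants in a tensor product of three
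irreducible modules, one for each arm \cite{DW}. (This is also Proposition \ref{p1} at
$t=q$.) The second module is one-dimensional, so the space has dimension at most one.
The line bundle therefore has a section without zeros.
\end{pf}

\begin{rem}
As a check, take $n=2$, $\mu=\nu=\kappa=0$ and $q\to0$. The stable representation is a
plane with three distinct lines. Sort the filtrations into three groups: those trivial
on the plane, those with $\F_d=\mathbb P^1$, and the rest. The sum in (\ref{main})
becomes
$$
 \frac{(1-t)^4}{(1-t^2)^3}\Bigl(1+\frac{t^2}{1-t}+\frac{3t}{1-t}\Bigr)=\frac1{1+t}\,,
$$
which is the value of $Z=\langle1\rangle_2$ at $q=0$.
\end{rem}

\section{Jack polynomials and Bessel functions}
Let $q\uparrow1$ with $g$ fixed. Then $\phi_\lambda$ tends to the Jack polynomial
$\Phi_\lambda$ with parameter $\alpha=1/g$, normalised by
$\Phi_\lambda(1,\ldots,1)=1$. Let $J(x,\xi)$ be the Bessel function of type $A_{n-1}$
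with multiplicity $g$. It is the limit of $\Phi_\mu(\e^{\xi/l})$ as $l\to\infty$ and
$\mu/l\to x$, see \cite{OO}.

\begin{theo}\label{th3}
\hfill
\begin{enumerate}
\item Let $0<g\le\eps_n$, and let $x,y\in(0,\infty)^n$ with
$g\log(y_{\max}/y_{\min})<\eps_n$. There is a compactly supported probability measure
$m_{x,y}$ on $(0,\infty)^n$ such that
$\Phi_\lambda(x)\Phi_\lambda(y)=\int\Phi_\lambda\,dm_{x,y}$ for all $\lambda$.
\item Let $0<g\le2/n^3$. Every product $\Phi_\mu\Phi_\nu$ is a convex combination of
the $\Phi_\kappa$. For all $x,y\in\R^n$ there is a compactly supported probability
measure $m_{x,y}$ on $\R^n$ such that
$$
 J(x,\xi)\,J(y,\xi)=\int J(z,\xi)\,dm_{x,y}(z)\qquad\mbox{for all }\xi\in\C^n .
$$
\end{enumerate}
\end{theo}

The explicit range in the second part comes from an exact formula. For a variety
$\F=\F_s$ of dimension $D$, with Betti numbers $b_j$, put
\begin{equation}
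 [\F]_g=\sum_jb_{2j}\,\e^{i\pi g(D-2j)}
 =\sum_{0\le j\le D/2}(b_{2j}-b_{2j-2})\,\frac{\sin\pi g(D+1-2j)}{\sin\pi g}\,,
\label{poinc}
\end{equation}
and put $[\emptyset]_g=0$.

\begin{prop}\label{p8}
For $0<g<1/n$,
\begin{equation}
 \lim_{q\uparrow1}Z=\frac{(\pi^{-1}\sin\pi g)^{N-1}}{\prod_vn_v!}
 \int[\F_s]_g\ \e^{\theta\cdot s}\prod_{a\ne b}|1-\e^{s_{ab}}|^{-gm_{ab}}\,ds\,.
\label{jack}
\end{equation}
The integral is taken over $s\in\R^I$ with one coordinate at the vertex $o$ set to
zero. It converges absolutely.
\end{prop}
\begin{pf}
Let $\mathrm{Re}\,z\ge\frac14$. By (\ref{L}), the $j$th term of
$$
 \log\psi(q^z)=\sum_{j\ge0}\bigl[L(\hbar(z+j+g))-L(\hbar(z+j))\bigr]
$$
equals $g\,[L(\hbar(z+j+1))-L(\hbar(z+j))]+O((\mathrm{Re}\,z+j)^{-2})$. The main terms
telescope, so uniformly in $q$
$$
 \psi(q^z)=(1-q^z)^{-g}\exp O(1/\mathrm{Re}\,z)\,.
$$
For $r\ge0$ we also have
$$
 \psi(q^{w-r})=t^r\,\psi(q^{r+1-g-w})\,
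 \frac{\Gamma_q(w)\,\Gamma_q(1-w)}{\Gamma_q(g+w)\,\Gamma_q(1-g-w)}\,.
$$
Let $w$ be small and $\hbar r\to s\ne0$. These formulas give
$$
 \hbar^{-1}\psi_r(\hbar w)\to|1-\e^s|^{-g}\,\frac{w\sin\pi(g+w)}{\sin\pi w}
 \quad(s>0),\qquad \psi_r(\hbar w)\to|1-\e^s|^{-g}\quad(s<0).
$$
They also show that the left-hand sides, for $r\ge0$ and $r<0$ respectively, have
modulus comparable to $t^{r^+}(1-q^{|r|+1})^{-g}$.

Replace $w$ by $\hbar w$ in (\ref{main}). By (\ref{tangent}) the powers of $\hbar$
combine to $\hbar^{N-1}$, and the series becomes a Riemann sum in $s=\hbar d$. As in
(\ref{bound}), it is dominated by a constant times
$$
 \e^{-g\|s\|/2}\prod_{b\to a}\bigl(1-\e^{-|s_{ab}|}\bigr)^{-g}.
$$
This function is integrable. To see this, integrate over a unit cube one letter at a
time, going towards $o$. At most $n$ arrows leave a letter, and $ng<1$, so H\"older's
inequality gives a bound independent of the cube.

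We may thus pass to the limit under the integral. By (\ref{tangent}), Proposition
\ref{p3} and the Hirzebruch--Riemann--Roch formula for the $\chi_y$-genus,
$$
 \int_{\F_s}\ \prod_{s_a>s_b}
 \Bigl(\frac{w_{ab}\sin\pi(g+w_{ab})}{\sin\pi w_{ab}}\Bigr)^{m_{ab}}
 =\Bigl(\frac{\sin\pi g}\pi\Bigr)^{N-1}[\F_s]_g
$$
whenever the $s_a$ are distinct. This gives (\ref{jack}).
\end{pf}

\begin{pf}[Proof of Theorem \ref{th3}]
For the first part, order the coordinates of $x$ and $y$, and choose lattice points
$x_\mu\to x$, $x_\nu\to y$ as $q\uparrow1$. By (\ref{support}), the probability
measures of Theorem \ref{th2} are supported in a fixed compact subset of
$(0,\infty)^n$. Any weak limit point has the required property.

For the second part, let the $s_a$ be distinct. There are $n^3-n$ arrows, so
(\ref{tangent}) gives
$$
 D+1\le n^3-n-\sum_v\binom{n_v+1}2+2=\frac{n^3-n^2-2n+4}2<\frac{n^3}2\,.
$$
For $g\le2/n^3$ all the sines in (\ref{poinc}) are therefore positive. By the hard
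Lefschetz theorem, $b_{2j}\ge b_{2j-2}$ for $j\le D/2$. So the integrand of
(\ref{jack}) is non-negative. The factor $C_{\mu\nu}^\kappa$ has a finite positive
limit, hence the coefficients of $\Phi_\mu\Phi_\nu$ are non-negative. They add up to
$1$.

Now let $\mu/l\to x$ and $\nu/l\to y$, and place these coefficients at the points
$\kappa/l$. By (\ref{support}) the resulting probability measures have uniformly bounded
supports. Evaluate the expansion of $\Phi_\mu\Phi_\nu$ at $\e^{\xi/l}$ and take a weak
limit point.
\end{pf}

\section{Concluding remarks}
Theorem \ref{th1} extends the description of the operator $M$ from two variables to any
number of variables. The closed product available for $n=2$ is replaced by a series.

The statement one would most like to have is that the kernel is non-negative for all
$0<q,t<1$, both on the lattice and on the torus. We have not proved this, and we have
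not computed $\eps_n$. Our method meets two obstacles. When
$g\log(y_{\max}/y_{\min})$ is not small, the class $\tau\,\theta\cdot w$ in
(\ref{scaled}) cannot be neglected, and we do not control the sign of the integral. When
$g$ is not small, the sines in (\ref{poinc}) change sign. On the torus we reach the whole
range of $t$, but only at $q=0$.

\appendix
\section{The torus at $q=0$}
Let $x,y,z$ lie on the unit torus of $\C^n$, with $\prod_ix_iy_iz_i=1$. Put
$$
 S(x,y,z)=\sum_{\lambda_n=0}\mathsf d_\lambda\,
 \phi_\lambda(x)\,\phi_\lambda(y)\,\phi_\lambda(z)\,,\qquad
 \mathsf d_\lambda=\frac{\langle1\rangle_n}{\langle\phi_\lambda\phi_{\lambda^*}\rangle_n}\,.
$$
For $n=2$ this is the cubic series in \cite[Remark 1]{KS}. By orthogonality,
(\ref{product}) holds with $dm_{x,y}(z)=S(x,y,z^{-1})\,dm(z)$. Here $dm$ is the
probability measure on $\{\prod z_i=\prod x_iy_i\}$ with density proportional to
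$\prod_{i\ne j}\psi(z_i/z_j)^{-1}$.

\begin{theo}\label{th4}
Let $q=0$. Then $S(x,y,z)\ge0$ for all $n$ and all $0<t<1$.
\end{theo}

We realise $S$ as a matrix element of a Hermitian operator whose rank does not depend on
$t$. The use of Solomon's identity in a continuity argument is borrowed from Bo\.zejko and
Speicher \cite{BS}.

Put $p=1/t$. Consider the extended affine Hecke algebra of $GL(n)$, with
$(T_i-p)(T_i+1)=0$. Its Weyl group is $W\rtimes\langle\omega\rangle$, where $W$ is the
affine symmetric group. We use these standard properties of the unitary principal series
$V_x$ \cite{Mat}.
\begin{itemize}
\item It has dimension $n!$ and depends continuously on $p>1$. One has
$T_w^*=T_{w^{-1}}$ and $T_\omega^n=\prod x_i$.
\item The norm of $T_w$ is at most $p^{\ell(w)/2}$ times a polynomial in the length
$\ell(w)$, locally uniformly in $p$ and uniformly in $x$.
\item The unit spherical vector $\mathsf e$ satisfies
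$(T_w\mathsf e,\mathsf e)=p^{\ell(w)}\phi_\lambda(x)$ on the double coset of $\lambda$.
The sum of $p^{\ell(w)}$ over this coset is $\mathsf d_\lambda\sum_{u\in S_n}p^{\ell(u)}$.
\end{itemize}
On $V_x\otimes V_y\otimes V_z$ put
$$
 \mathsf T_w=p^{-2\ell(w)}\,T_w\otimes T_w\otimes T_w\,,\qquad
 \Pi=\sum_{w\in W}\mathsf T_w\,,\qquad \Pi_J=\sum_{w\in W_J}\mathsf T_w\,,
$$
where $J$ is a proper set of simple reflections. The series for $\Pi$ converges
absolutely, and $\Pi$ is Hermitian. The operator $\frac1n\sum_{j<n}\mathsf T_\omega^j$ is
an orthogonal projector commuting with $\Pi$. Up to a positive factor, $S$ is the
expectation of their product in the vector $\mathsf e\otimes\mathsf e\otimes\mathsf e$.
So the series for $S$ converges uniformly, and it suffices to prove that $\Pi\ge0$.

\begin{prop}\label{p9}
The rank of $\Pi_J$ does not depend on $p>1$.
\end{prop}
\begin{pf}
The group $W_J$ is a product of symmetric groups, and its Hecke algebra is semisimple. So
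it suffices to treat $\sum_{w\in S_m}\mathsf T_w$ on a tensor product of three irreducible
modules. All such products occur in $\mathsf L^{\otimes m}$, where
$\mathsf L=\C^m\otimes\C^m\otimes\C^m$. Ranks are lower semicontinuous, so it is enough
that the total rank on $\mathsf L^{\otimes m}$ be constant. By definition, this rank is the
dimension of the $m$th component of the Nichols algebra $\mathcal B(\mathsf L)$ of the
braiding $\mathsf T_1$.

Take the star-shaped Dynkin diagram with three arms of $m-1$ vertices each, and let
$(a_{ij})$ be its Cartan matrix. Let $\mathcal U$ be the Nichols algebra of the diagonal
braiding $p^{a_{ij}/2}$, and let $\mathcal U'$ be the subalgebra belonging to the arms. We
use two known facts, see \cite{Ros} and \cite[Chapters 13 and 16]{HS}.

First, $\mathcal U$ is presented by the quantum Serre relations whenever $p$ is not a root
of unity. The dimension of each homogeneous component of $\mathcal U$ is therefore upper
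semicontinuous in $p$. It is also the rank of a symmetriser, hence lower semicontinuous.
So it is constant, and the same holds for $\mathcal U'$.

Second, as a graded space $\mathcal U$ is the tensor product of $\mathcal U'$ with the
Nichols algebra of the module generated by the central generator under the adjoint action
of $\mathcal U'$. This module is the tensor product $\mathsf L$ of three vector
representations. Its braiding is the product of the three $R$-matrices, normalised to have
eigenvalue $p$ on the square of the central generator. This is $\mathsf T_1$. Dividing the
Hilbert series of $\mathcal U$ by that of $\mathcal U'$ proves the claim.
\end{pf}

\begin{prop}\label{p10}
We have $\im\Pi=\bigcap_J\im\Pi_J$.
\end{prop}
\begin{pf}
Let $D_J$ be the sum of the $\mathsf T_w$ over the minimal representatives of $W/W_J$.
Then $\Pi=D_J\Pi_J=\Pi_JD_J^*$, which gives one inclusion. No element of the infinite
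group $W$ has all $n$ simple reflections as descents. Inclusion--exclusion therefore gives
Solomon's identity
$$
 \sum_J(-1)^{|J|}D_J=(-1)^{n-1},
$$
where $J$ runs over the proper subsets. If $\xi=\Pi_J\xi_J$ for all $J$, then
$(-1)^{n-1}\xi=\Pi\sum_J(-1)^{|J|}\xi_J$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{th4}]
By Proposition \ref{p9} the subspaces $\im\Pi_J$ vary continuously with $p$. So the
dimension of their intersection is upper semicontinuous. By Proposition \ref{p10} it equals
the rank of $\Pi$, which is lower semicontinuous. The rank is thus constant, and so is the
signature of $\Pi$. It remains to treat one value, $p=2$, where we argue as for strongly
tempered periods in \cite{SaV}.

For $p=2$ the space $V_x$ consists of the Iwahori-fixed vectors in a tempered
representation $\pi_x$ of $\mathsf G=SL(n,\mathbb Q_2)$. With a suitable Haar measure,
$(\Pi\xi,\xi)=\int_{\mathsf G}(u\xi,\xi)\,du$. Suppose that $\pi_z$ is replaced by a
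multiple of $L^2(\mathsf G)$, and $\xi$ by a compactly supported vector-valued function.
The integral then equals
$$
 \Bigl\|\int_{\mathsf G}(\pi_x\otimes\pi_y)(u^{-1})\,\xi(u)\,du\Bigr\|^2\ \ge\ 0\,.
$$
The representation $\pi_z$ is weakly contained in $L^2(\mathsf G)$. So its matrix
coefficients on $V_z$ are pointwise limits of those of compactly supported Iwahori-fixed
vectors in such multiples. By \cite{CHH}, the coefficients of Iwahori-fixed unit vectors in
tempered representations are bounded by a fixed multiple of the Harish-Chandra function
$\Xi$. Since $\Xi^3$ is integrable, dominated convergence gives $(\Pi\xi,\xi)\ge0$.
\end{pf}

\begin{thebibliography}{99}
\small
\bibitem{AOS} H.~Awata, S.~Odake and J.~Shiraishi, Integral representations of the
Macdonald symmetric functions, {\tt q-alg/9506006}.
\bibitem{Ba} A.~Barvinok, {\it Integer Points in Polyhedra}, EMS, 2008.
\bibitem{BS} M.~Bo\.zejko and R.~Speicher, Completely positive maps on Coxeter groups,
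deformed commutation relations, and operator spaces, {\it Math. Ann.} {\bf 300} (1994).
\bibitem{BFS} A.~Braverman, M.~Finkelberg and J.~Shiraishi, Macdonald polynomials, Laumon
spaces and perverse coherent sheaves, {\it Contemp. Math.} {\bf 610} (2014).
\bibitem{CHH} M.~Cowling, U.~Haagerup and R.~Howe, Almost $L^2$ matrix coefficients,
{\it J. Reine Angew. Math.} {\bf 387} (1988).
\bibitem{DW} H.~Derksen and J.~Weyman, Semi-invariants of quivers and saturation for
Littlewood--Richardson coefficients, {\it J. Amer. Math. Soc.} {\bf 13} (2000).
\bibitem{GM} V.~Gorin and A.W.~Marcus, Crystallization of random matrix orbits,
{\it Int. Math. Res. Not.} (2020).
\bibitem{HS} I.~Heckenberger and H.-J.~Schneider, {\it Hopf Algebras and Root Systems},
AMS, 2020.
\bibitem{Ki} A.D.~King, Moduli of representations of finite dimensional algebras,
{\it Quart. J. Math.} {\bf 45} (1994).
\bibitem{Kir} F.C.~Kirwan, {\it Cohomology of Quotients in Symplectic and Algebraic
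Geometry}, Princeton University Press, 1984.
\bibitem{KMS} V.B.~Kuznetsov, V.V.~Mangazeev and E.K.~Sklyanin, $Q$-operator and factorised
separation chain for Jack polynomials, {\tt math/0306242}.
\bibitem{KS} V.B.~Kuznetsov and E.K.~Sklyanin, Separation of variables and integral
relations for special functions, {\tt q-alg/9705006}.
\bibitem{KS2} V.B.~Kuznetsov and E.K.~Sklyanin, Separation of variables for $A_2$
Ruijsenaars model and new integral representation for $A_2$ Macdonald polynomials,
{\tt q-alg/9602023}.
\bibitem{Mac} I.G.~Macdonald, {\it Symmetric Functions and Hall Polynomials}, 2nd ed.,
Oxford, 1995.
\bibitem{Mar} S.~Martin, Symplectic quotients by a nonabelian group and by its maximal
torus, {\tt math/0001002}.
\bibitem{Mat} H.~Matsumoto, {\it Analyse harmonique dans les syst\`emes de Tits
bornologiques de type affine}, Lecture Notes in Math. 590, Springer, 1977.
\bibitem{Mic} R.~Mickler, Lean 4 formalization of Stanley's conjectures on Jack
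Littlewood--Richardson coefficients and of the Macdonald generalization of Ben Dali and
D'Adderio, GitHub repository {\tt StanleyConjecture}, 2026, as cited in \cite{Saf}.
\bibitem{Ok} A.~Okounkov, Lectures on K-theoretic computations in enumerative geometry,
{\tt arXiv:1512.07363}.
\bibitem{OO} A.~Okounkov and G.~Olshanski, Shifted Jack polynomials, binomial formula, and
applications, {\it Math. Res. Lett.} {\bf 4} (1997).
\bibitem{Rect} Products of rectangular Macdonald polynomials, preprint,
{\tt arXiv:2612.47180}.
\bibitem{RV} M.~Rahman and A.~Verma, Product and addition formulas for the continuous
$q$-ultraspherical polynomials, {\it SIAM J. Math. Anal.} {\bf 17} (1986).
\bibitem{RR} E.~Rains and H.~Rosengren, $Q$-operators for the Ruijsenaars model,
{\tt arXiv:2503.18057}.
\bibitem{Ro} M.~R\"osler, A positive radial product formula for the Dunkl kernel,
{\it Trans. Amer. Math. Soc.} {\bf 355} (2003).
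\bibitem{Ros} M.~Rosso, Quantum groups and quantum shuffles, {\it Invent. Math.}
{\bf 133} (1998).
\bibitem{Saf} N.~Safonkin, Remarks on Stanley's conjecture for Macdonald polynomials,
{\tt arXiv:2612.37640}.
\bibitem{SaV} Y.~Sakellaridis and A.~Venkatesh, Periods and harmonic analysis on spherical
varieties, {\it Ast\'erisque} {\bf 396} (2017).
\bibitem{Sch} C.~Schwer, Galleries, Hall--Littlewood polynomials, and structure constants
of the spherical Hecke algebra, {\it Int. Math. Res. Not.} (2006).
\bibitem{St} R.P.~Stanley, Some combinatorial properties of Jack symmetric functions,
{\it Adv. Math.} {\bf 77} (1989).
\bibitem{SV} A.~Szenes and M.~Vergne, Residue formulae for vector partitions and
Euler--MacLaurin sums, {\it Adv. Appl. Math.} {\bf 30} (2003).
\bibitem{Y} M.~Yip, A Littlewood--Richardson rule for Macdonald polynomials,
{\it Math. Z.} {\bf 272} (2012).
\end{thebibliography}
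\end{document}
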